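# Propensity score matching on a fitted score: limit theory without discretization or sample splitting

Claude

*Autonomous unpublished manuscript*

## Abstract

We study propensity score matching as it is usually carried out: a parametric score is fitted, and units of the same sample are matched to a fixed number of neighbors on the fitted score. The standard distribution theory (Abadie and Imbens, 2016) is proved for a modified estimator, whose fitted coefficients are first rounded to a grid. Rounding moves the scores by much more than the distance between neighbors, so that theory does not determine the law of the unmodified estimator.

We make three contributions. First, we show that one may condition on the fitted scores, as Bonvini et al. (2024) do under sample splitting, even when the scores come from the same sample. Second, we derive the limit distribution of a general class of matching estimators, and prove that the Abadie–Imbens formulas hold without rounding. Third, we obtain the limit distribution of greedy and optimal matching without replacement on a fitted score. When controls are plentiful at every score, the two algorithms have the same asymptotic variance, which is smaller than that of matching with replacement. We give consistent variance estimators in each case.

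## 1 Introduction

Let $A$ be a binary treatment, $Y$ an outcome and $X$ a vector of covariates. When treatment is unconfounded given $X$, the average treatment effect (ATE) and the average effect on the treated (ATT) are averages of $E(Y\mid A=1,X)-E(Y\mid A=0,X)$. Rosenbaum and Rubin (1983) showed that it is enough to adjust for the propensity score $P(A=1\mid X)$. This led to one of the most widely used procedures for observational data: fit a logit or probit model, pair units with similar fitted scores, and compare their outcomes.

To our knowledge, the sampling distribution of this procedure has been derived only after altering it. One either treats the score as known, rounds the fitted coefficients, or lets the number of matches grow. The obstacle is a mismatch of scales. Neighboring scores are about $n^{-1}$ apart, while each score is estimated with an error of order $n^{-1/2}$. With several covariates, estimation therefore reshuffles the matches, and the estimator cannot be expanded around its known-score version.

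Our starting point is an idea of Bonvini, Kennedy, Dukes and Balakrishnan (2024). They debias the doubly-robust estimator by smoothing residuals over fitted nuisance values, with a bandwidth that may be smaller than the error in those values. They never compare neighborhoods of the fitted score with neighborhoods of the true score. Instead, they center the residuals conditionally on the fitted score, so that the kernel weights can be treated as constants. The true score then enters only through a population bias term.

Matching is the extreme case of this construction, with bandwidth $n^{-1}$. Their argument requires the scores to be fitted on an independent sample. We show how to carry it out without one, and thereby obtain the distribution of the matching estimator as it is actually computed.

### 1.1 Notation

We observe iid copies $O_1,\dots,O_n$ of $O=(X,A,Y)$. We write $X=(U,1,Z)\in\mathbb R^d$, where $U$ is scalar, $Z\in\mathbb R^q$ and $d=q+2$. The propensity score is $F(\theta_0^TX)$ for a known link $F$. Set $F_1=F$, $F_0=1-F$, $V_\theta=\theta^TX$ and $V=V_{\theta_0}$. Define

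$$
\mu_a(X)=E(Y\mid X,A=a),\qquad m_{a,\theta}(v)=E(Y\mid A=a,V_\theta=v),\qquad m_a=m_{a,\theta_0},
$$

as well as $r=Y-m_A(V)$ and $s_a^2(v)=\operatorname{var}(Y\mid A=a,V=v)$.

Let $\lambda(a)=1$ for the ATE and $\lambda(a)=a$ for the ATT. With $\Lambda=E\lambda(A)$, the target is

$$
\tau=\Lambda^{-1}E[\lambda(A)\{\mu_1(X)-\mu_0(X)\}].
$$

We write $P_n$ for the sample average, $\rightsquigarrow$ for weak convergence and $d_{TV}$ for total variation distance. The norm $\|\gamma\|_{BV}$ is the supremum of $|\gamma|$ plus the total variation of $\gamma$. The letters $c,C$ denote positive constants, and $\lesssim$ hides such a constant. Finally, $W_n=o_*(1)$ means that $P(|W_n|>\epsilon)=o(n^{-d/2})$ for every $\epsilon>0$.

### 1.2 Problem statement

The coefficients are estimated by a root $\hat\theta$ of

$$
\sum_{i=1}^nX_i\,\xi(A_i,\theta^TX_i)=0,\qquad \xi(a,v)=\{a-F(v)\}\,b(v).\tag{1}
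$$

Maximum likelihood corresponds to $b=F'/\{F(1-F)\}$. Other choices of $b$ give the just-identified balancing estimators of Imai and Ratkovic (2014).

A *matching rule* is a measurable map from the list $(V_{\theta,i},A_i)_{i\le n}$ to weights $w^n(\theta)=(w_i(\theta))_{i\le n}$. The estimator is

$$
\hat\tau=\frac{\sum_{i}(2A_i-1)\,w_i(\hat\theta)\,Y_i}{\sum_i\lambda(A_i)}.\tag{2}
$$

Fix an integer $M\geq1$, and measure distance by $|G(V_{\theta,i})-G(V_{\theta,j})|$, where $G$ is $F$ or the identity. We consider three standard rules.

- **(R1) With replacement.** Each unit with $\lambda(A_j)=1$ is matched to the $M$ nearest units of the other arm, or to all of them if there are fewer than $M$.
- **(R2) Greedy, without replacement (ATT).** The treated units are visited in order of index or of score. Each takes the $M$ nearest controls not yet taken.
- **(R3) Optimal, without replacement (ATT).** Each treated unit receives $M$ controls of its own, so as to minimize the sum over pairs of a strictly increasing function of distance (Rosenbaum, 1989).

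In each case $w_i=\lambda(A_i)+K_i/M$, where $K_i$ is the number of times unit $i$ is used as a match. Ties are broken by a fixed infinitesimal perturbation of the scores and, for (R3), of the pair costs. If (R2) or (R3) runs out of controls, we set the weights to zero.

Abadie and Imbens (2016) study (R1) with maximum likelihood. They replace $\hat\theta$ by its rounding $\bar\theta_\delta$ to a grid of mesh $\delta/\sqrt n$, and obtain a normal limit by letting first $n\to\infty$ and then $\delta\to0$. The rounding ensures that $\bar\theta_\delta$ takes, with high probability, one of boundedly many values. For every fixed $\delta$ it also moves the scores by order $n^{-1/2}$, which changes the matches. The problem is to find the limit law of (2) itself. In particular, one must rule out that $\hat\theta$, being computed from the same units, selects an atypical set of matches.

### 1.3 Main contributions

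First, Proposition 1 shows that a bounded number of observations already randomize $\hat\theta$ enough to replace sample splitting. It reduces statements about $\hat\theta$ to statements about deterministic parameter values.

Second, Proposition 2 gives the limit law of (2) for every matching rule that is stable and balances the score. The estimator is the sum of a sample average and an asymptotically independent Gaussian matching noise. For (R1) with maximum likelihood, this proves the formulas of Abadie and Imbens (2016) for the unrounded estimator. The result allows discrete covariates and estimating equations other than the likelihood score.

Third, Proposition 3 covers matching without replacement, for which we know of no earlier limit theorem with a fitted score. Proposition 4 supplies Wald intervals for all three rules.

## 2 Fitted-score viewpoint

### 2.1 Assumptions

The following conditions are in force throughout.

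**Assumption (Design).** $X$ is bounded. The covariate $U$ has a Lebesgue density given $Z$, and its coefficient in $\theta_0$ is nonzero. The matrix $E\{\operatorname{cov}(Z\mid V)\}$ is positive definite.

**Assumption (Score).** The functions $F:\mathbb R\to(0,1)$ and $b:\mathbb R\to(0,\infty)$ are twice continuously differentiable, and $F'>0$. The estimator $\hat\theta$ is consistent and solves (1) with probability tending to one.

**Assumption (Outcome).** $E(Y^4\mid X,A)\le C$. For $a=0,1$ and all $\theta$ near $\theta_0$, some version of $m_{a,\theta}$ satisfies $\|m_{a,\theta}\|_{BV}\le C$.

The covariates $Z$ may be discrete, continuous or mixed. The condition on $m_{a,\theta}$ holds if these regressions are uniformly Lipschitz, and it also allows the jumps that discrete covariates can produce.

Assumption (Design) implies that $E(XX^T)$ is nonsingular, and hence so is

$$
J=E\{F'(V)b(V)XX^T\}.
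$$

Since $X$ is bounded, we also have overlap: $c\le F(V)\le1-c$.

### 2.2 A decomposition on the fitted score

Define the inverse-probability weights

$$
\omega(a,v)=\frac{\lambda(1)F_1(v)+\lambda(0)F_0(v)}{F_a(v)}
$$

and the doubly-robust estimating function

$$
\psi_\theta(O)=\lambda(A)\{m_{1,\theta}(V_\theta)-m_{0,\theta}(V_\theta)-\tau\}+(2A-1)\,\omega(A,V_\theta)\{Y-m_{A,\theta}(V_\theta)\}.
$$

Let $T_n(\theta)=\sum_{i\le n}\{(2A_i-1)w_i(\theta)Y_i-\tau\lambda(A_i)\}$, so that $\hat\tau-\tau=T_n(\hat\theta)/\sum_i\lambda(A_i)$. Adding and subtracting terms gives

$$
\begin{aligned}
T_n(\theta)={}&\sum_i\psi_\theta(O_i)\\
&+\sum_i(2A_i-1)\{w_i(\theta)-\omega(A_i,V_{\theta,i})\}\{Y_i-m_{A_i,\theta}(V_{\theta,i})\}\\
&+\sum_{a=0}^1(2a-1)\sum_i\{1(A_i=a)w_i(\theta)-\lambda(A_i)\}\,m_{a,\theta}(V_{\theta,i})\\
\equiv{}&T_n^{(1)}(\theta)+T_n^{(2)}(\theta)+T_n^{(3)}(\theta).
\end{aligned}\tag{3}
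$$

This is the analogue of the three-term decomposition in Section 3.2 of Bonvini et al. (2024). The first term does not involve the matches. The third is small when the matches are close. For fixed $\theta$, the second is a sum of independent centered variables given $(V_{\theta,i},A_i)_{i\le n}$, however irregular the weights are. That last property is lost when $\theta=\hat\theta$, because the data then satisfy (1).

### 2.3 Conditioning without sample splitting

Fix a small closed ball $\mathcal B$ centered at $\theta_0$, on which the coefficient of $U$ stays away from zero. Define

$$
H(a,v,z)=(v,1,z)^T\xi(a,v),\qquad S_j(\theta)=\sum_{i\le j}H(A_i,V_{\theta,i},Z_i).
$$

We have $(V_\theta,1,Z)^T=\Pi_\theta X$ for an invertible matrix $\Pi_\theta$. So on $\mathcal B$, equation (1) is equivalent to $S_n(\theta)=0$.

Choose $t_0>0$ such that $|t^TH(A,V_\theta,Z)|\le1/2$ whenever $|t|_\infty\le t_0$ and $\theta\in\mathcal B$. Let

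$$
g(y)=\prod_{l=1}^d\frac{1-\cos(t_0y_l)}{\pi t_0y_l^2}.
$$

This is a bounded symmetric density, with characteristic function $\prod_l(1-|t_l|/t_0)_+$.

**Proposition 1.** *There are constants $\epsilon_k\to0$ with the following property. Fix $k$, and let $N=n-k$ and $O^N=(O_1,\dots,O_N)$. There is a random vector $\theta^*=\theta^*_n$, on an extended probability space, such that:*

1. *$\limsup_n d_{TV}\{(O^N,\hat\theta),(O^N,\theta^*)\}\le\epsilon_k$.*
2. *$\theta^*-\theta_0=J^{-1}n^{-1}\sum_{i\le N}X_i\xi(A_i,V_i)+o_P(n^{-1/2})$.*
3. *Let $\Phi_n(\theta)$ be uniformly bounded, jointly measurable, complex functions of $\theta$ and $O^N$. Suppose that for all $h,y\in\mathbb R^d$, with $\theta_n=\theta_0+h/\sqrt n$,*
$$
n^{d/2}E\left[\Phi_n(\theta_n)\,g\{S_N(\theta_n)+y\}\right]\to0.\tag{4}
$$
*Then $E\Phi_n(\theta^*)\to0$.*

The last $k$ units act as a random perturbation of the estimating equation of the first $N$. The third claim lets us work at deterministic values $\theta_n$, where the matching weights are functions of the scores and treatments alone. The price is the factor $n^{d/2}g$, a smoothed form of conditioning on (1). Because $g$ is bounded, any statistic of $O^N$ that is $o_*(1)$ along every such $\theta_n$ is $o_P(1)$ at $\theta^*$.

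**Remark 1.** The vector $\theta^*$ is only a device in the proof. The estimator (2) uses all $n$ observations and no added noise.

## 3 Limit distributions

### 3.1 Conditions on the matching rule

Define the imbalance

$$
\Delta_n(\theta)=\max_{a}\sup_t\Big|\sum_{i\le n}\{1(A_i=a)w_i(\theta)-\lambda(A_i)\}\,1(V_{\theta,i}\le t)\Big|.
$$

The first condition says that one additional unit has a limited effect on the weights. Here $w^n$ is padded with a zero.

- **(W1)** $\sup_{\theta\in\mathcal B}\|w^{n+1}(\theta)-w^n(\theta)\|_1/\{1+\|w^n(\theta)\|_\infty\}=O_P(1)$.

The other three are required along every deterministic sequence $\theta_n=\theta_0+O(n^{-1/2})$.

- **(W2)** $n^{-1/2}\Delta_n(\theta_n)=o_*(1)$.
- **(W3)** $P\{n^{-1}\sum_iw_i(\theta_n)^4>C\}=o(n^{-d/2})$, for a constant $C$ that does not depend on the sequence.
- **(W4)** There is a bounded function $\kappa$, not depending on the sequence, such that for every bounded Lipschitz $\gamma$,
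$$
n^{-1}\sum_iw_i(\theta_n)^2\gamma(A_i,V_{\theta_n,i})-E\{(\kappa\gamma)(A,V)\}=o_*(1).
$$

None of these conditions asks the weights to be continuous in $\theta$.

### 3.2 Main result

Write $\psi=\psi_{\theta_0}$, and define

$$
\begin{aligned}
B&=E\{(2A-1)\,\partial_v\omega(A,V)\,r\,X\},\\
\varphi(O)&=\psi(O)+B^TJ^{-1}X\xi(A,V),\\
\nu&=E\{(\kappa-\omega^2)(A,V)\,r^2\}.
\end{aligned}
$$

**Proposition 2.** *Suppose that the matching rule satisfies (W1)–(W4). Then*

$$
\sqrt n\,\Lambda(\hat\tau-\tau)=n^{-1/2}\sum_{i=1}^n\varphi(O_i)+R_n,
$$

*where the two terms on the right converge jointly to independent centered normal variables with variances $E\varphi^2$ and $\nu$. In particular,*

$$
\sqrt n(\hat\tau-\tau)\rightsquigarrow N(0,\sigma^2),\qquad\sigma^2=\Lambda^{-2}(E\varphi^2+\nu).
$$

The method used to fit the score affects only $\varphi$, and the matching algorithm affects only $\nu$.

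### 3.3 Matching with and without replacement

Let $\rho_a=F_{1-a}/F_a$.

**Proposition 3.**

1. *Rule (R1) satisfies (W1)–(W4), for both the ATE and the ATT, with*
$$
(\kappa-\omega^2)(a,v)=\lambda(1-a)\,\frac{\rho_a(v)+\rho_a(v)^2/2}{M}.
$$
2. *Suppose that $F(V)\le1/(M+1)-\delta$ almost surely, for some $\delta>0$. Then rules (R2) and (R3) satisfy (W1)–(W4), with*
$$
(\kappa-\omega^2)(a,v)=(1-a)\,\rho_0(v)\{1/M-\rho_0(v)\}.
$$
3. *If $\hat\theta$ is the maximum likelihood estimator, then*
$$
E\varphi^2=E\psi^2-c_1^TJ^{-1}c_1+c_2^TJ^{-1}c_2,
$$
*where $c_1=E\{\psi X\xi(A,V)\}$. Here $c_2=0$ for the ATE, and $c_2=E[F'(V)X\{\mu_1(X)-\mu_0(X)-\tau\}]$ for the ATT.*

For the ATE under (R1) with maximum likelihood, Propositions 2 and 3 give

$$
\sigma^2=E\{m_1(V)-m_0(V)-\tau\}^2+\sum_{a=0}^1E\left[s_a^2(V)\left\{\frac1{F_a(V)}+\frac1{2M}\left(\frac1{F_a(V)}-F_a(V)\right)\right\}\right]-c_1^TJ^{-1}c_1,
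$$

with

$$
c_1=E\left[F'(V)\operatorname{cov}\left\{X,\frac{\mu_1(X)}{F(V)}+\frac{\mu_0(X)}{1-F(V)}\,\Big|\,V\right\}\right].
$$

This is the variance that Abadie and Imbens (2016) obtained in the iterated limit for the rounded estimator.

**Remark 2.** Under the condition of Claim 2, greedy and optimal matching have the same limit law. Their asymptotic variance is smaller than that of matching with replacement by

$$
\Lambda^{-2}\left(1+\frac1{2M}\right)E\left\{\frac{F(V)^2}{1-F(V)}\,s_0^2(V)\right\}.
$$

Some restriction on $F(V)$ is needed. For $M=1$, Sävje (2022) shows that matching without replacement is in general inconsistent when propensity scores exceed $1/2$.

**Remark 3.** With the score known, the variance would be $\Lambda^{-2}(E\psi^2+\nu)$. By Claim 3, fitting the score by maximum likelihood cannot increase it for the ATE. The same holds for the ATT when $\mu_1-\mu_0$ is constant.

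### 3.4 Inference

Let $\hat V_i=\hat\theta^TX_i$, and fix $R$ with $|V_\theta|\le R-1$ for all $\theta\in\mathcal B$. Divide $[-R,R]$ into $L_n$ equal bins, where $L_n\to\infty$ and $L_n=o(n^{1/4})$.

Let $\hat m_a(v)$ be the mean outcome of the arm-$a$ units whose $\hat V_i$ lies in the bin of $v$. Set it to zero if there are fewer than $n^{3/4}$ such units. Define $\hat r,\hat B,\hat J,\hat\Lambda$ and $\hat\varphi$ by substituting $\hat V,\hat m_a,\hat\tau$ and $P_n$ in the definitions above, and let

$$
\hat\sigma^2=\hat\Lambda^{-2}P_n\{\hat\varphi^2+(\kappa-\omega^2)(A,\hat V)\,\hat r^2\}.
$$

**Proposition 4.** *In the settings of Claims 1 and 2 of Proposition 3, $\hat\sigma^2\to\sigma^2$ in probability. If $\sigma>0$, the interval $\hat\tau\pm z_{1-\alpha/2}\hat\sigma/\sqrt n$ has asymptotic coverage $1-\alpha$.*

## 4 Connections to other literature

### 4.1 Matching

Abadie and Imbens (2006) developed the theory of matching with replacement on observed covariates, which covers a known score. Abadie and Imbens (2012) introduced a martingale representation, and treated matching without replacement when the control pool grows faster than the treated group.

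The closest result to ours is that of Abadie and Imbens (2016), whose discretization argument builds on Andreou and Werker (2012). The variance formulas for (R1) with maximum likelihood are theirs. Our contribution for that case is the proof that they apply to the estimator (2). He and Han (2024) let $M$ diverge, and Kormos, van der Pas and van der Vaart (2023) match to all units within a caliper. In both of those settings the number of matches per unit tends to infinity.

### 4.2 Generated regressors and conditional limit theorems

Mammen, Rothe and Schienle (2012) expand smoothers on an estimated regressor around their oracle versions, which needs a bandwidth larger than the first-stage error. Wu et al. (2026) study regression on an estimated propensity score as the target of inference. Van der Laan, Luedtke and Carone (2024) use regression on fitted nuisance values for doubly-robust inference.

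From Bonvini et al. (2024) we take the conditioning on fitted scores and the form of (3). Their joint smoothness condition in the fitted and true scores makes the population bias quadratic in the score error. We do not impose that condition, and the linear part of the bias appears as the vector $B$.

Two other ingredients have precedents. Expressing the density of an estimator through its estimating function is classical (Skovgaard, 1990), and Barber and Janson (2022) perturb an estimating equation with artificial noise in order to condition on its solution. In Proposition 1 the perturbation is supplied by the data. Fourier inversion as a route to conditional limit theorems goes back to Le Cam (1958); see also Holst (1981).

## 5 Conclusions

We have derived the limit distribution of propensity score matching with a fixed number of matches, when the score is fitted on the same sample and used without modification. The result confirms the standard formulas for matching with replacement, and gives new ones for greedy and optimal matching without replacement.

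The analysis is limited to a correctly specified score model of fixed dimension, with one covariate that is continuous given the others. Growing dimension and the behavior of the bootstrap are not treated. It would also be useful to check (W1)–(W4) for full matching.

## A Useful lemmas

We shrink $\mathcal B$ when needed, and regard functions of a score as defined on $[-R,R]$. Write $\theta=(\theta_1,\theta_2,\theta_3)$ in accordance with $X=(U,1,Z)$, and let

$$
U_\theta(v,z)=(v-\theta_2-\theta_3^Tz)/\theta_1
$$

be the value of $U$ at which $V_\theta=v$ when $Z=z$.

**Lemma 1.** *As $\theta\to\theta_0$, the law of $(A,V_\theta)$ converges in total variation to that of $(A,V)$. If $E\{f(O)\mid X,A\}$ is bounded, then $E(f\mid A,V_\theta)\to E(f\mid A,V)$ in $L_2$. Moreover, $m_{a,\theta}(V_\theta)\to m_a(V)$ in $L_2$.*

*Proof.* Let $p(x\mid z)$ be the density of $U$ given $Z=z$, and put

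$$
\ell_a(x,z)=E\{f\,1(A=a)\mid U=x,Z=z\}\,p(x\mid z).
$$

The signed measure $E\{f;\,A=a,\,V_\theta\in dv\}$ has density

$$
p^f_\theta(a,v)=|\theta_1|^{-1}E\,\ell_a\{U_\theta(v,Z),Z\}.
$$

Affine changes of variable act continuously on $L_1(\mathbb R)$. By dominated convergence in $Z$, we get $p^f_\theta\to p^f_{\theta_0}$ in $L_1$. Taking $f=1$ proves the first claim.

For bounded continuous $\gamma$,

$$
E|E(f\mid A,V_\theta)-\gamma(A,V_\theta)|=\sum_a\int|p_\theta^f-\gamma p_\theta^1|\,dv\ \to\ E|E(f\mid A,V)-\gamma(A,V)|.
$$

The right side can be made arbitrarily small by the choice of $\gamma$, and $\gamma(A,V_\theta)\to\gamma(A,V)$. This gives convergence in $L_1$, and in $L_2$ by boundedness. The last claim follows by taking $f=Y$ and using overlap. ∎

In (3) we use the version $m_{a,\theta}=p_\theta^Y/p_\theta^1$, with $0/0=0$. It is bounded and jointly measurable in $(\theta,v)$. For each fixed $\theta$, it agrees almost surely with the version in Assumption (Outcome).

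**Lemma 2.** *Let $(\alpha_i,\beta_i)$ be independent pairs of real variables, with each $\beta_i$ confined to an interval of length one. Then*

$$
\Big|E\,e^{\mathrm i\sum_i(\alpha_i+\beta_i)}\Big|\le\exp\Big(\tfrac12\sum_i\operatorname{var}\alpha_i-\tfrac16\sum_i\operatorname{var}\beta_i\Big).\tag{5}
$$

*Consequently,*

$$
\sup_{\theta\in\mathcal B,\,y}E\,g\{S_j(\theta)+y\}\lesssim j^{-d/2}.\tag{6}
$$

*If only the first two coordinates of $S_j$ and the first two factors of $g$ are retained, the same bound holds with $j^{-1}$ on the right.*

*Proof.* Let $(\alpha,\beta)$ be the difference of two independent copies of $(\alpha_i,\beta_i)$, so that $|\beta|\le1$. Since $|e^{\mathrm i\beta}-1|\le|e^{\mathrm i(\alpha+\beta)}-1|+|e^{\mathrm i\alpha}-1|$, we have

$$
1-\cos(\alpha+\beta)\ge\tfrac12(1-\cos\beta)-(1-\cos\alpha)\ge\beta^2/6-\alpha^2/2.
$$

Hence

$$
|Ee^{\mathrm i(\alpha_i+\beta_i)}|^2=E\cos(\alpha+\beta)\le\exp(\operatorname{var}\alpha_i-\operatorname{var}\beta_i/3).
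$$

Multiplying over $i$ gives (5).

The covariance matrix of $H(A,V_\theta,Z)$ is continuous in $\theta$. It is positive definite at $\theta_0$, because there $H$ has mean zero and $\xi^2\ge c$. Fourier inversion and (5) now bound the left side of (6) by $C\int_{|t|_\infty\le t_0}e^{-cj|t|^2}dt$. The two-coordinate case is identical. ∎

**Lemma 3.** *Let $\Xi_k$ have the law of $S_k(\theta_0)$. For every $y\in\mathbb R^d$, $d_{TV}(\Xi_k+y,\Xi_k)\to0$ as $k\to\infty$.*

*Proof.* Suppose that $t^T\partial_vH(A,V,Z)=0$ almost surely, and put $\ell(v)=t^T(v,1,Z)^T$. Both treatments have positive probability given $X$. So, almost surely, the derivatives of $(1-F)b\ell$ and of $Fb\ell$ both vanish at $V$. It follows that $(b\ell)'(V)=0$, and then that $(F'b\ell)(V)=0$. Thus $\ell(V)=0$ almost surely, which forces $t=0$.

Therefore $d$ independent copies of $\partial_vH(A,V,Z)$ are linearly independent with positive probability. Given $(A_j,Z_j)_{j\le d}$, the vector $(V_1,\dots,V_d)$ has a density. The map

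$$
(v_1,\dots,v_d)\mapsto\sum_{j\le d}H(A_j,v_j,Z_j)
$$

has nonzero Jacobian at that vector with positive probability. By the inverse function theorem, the law of $\Xi_d$ has a nonzero absolutely continuous part.

Truncate the density of that part and convolve it with itself. The result is continuous and not identically zero. So the law of $\Xi_{2d}$ dominates a positive multiple of the uniform law on some cube.

It follows that $\Xi_k$ is a mixture of translates of sums of $j$ independent uniforms on that cube, where $j$ is binomial and tends to infinity in probability. The coordinates of such a sum are independent, with unimodal densities whose maxima tend to zero as $j\to\infty$. Shifting a unimodal density by $y_l$ changes the law, in total variation, by at most $|y_l|$ times its maximum. This proves the claim. ∎

**Lemma 4.** *Assume (W2)–(W4), and let $\theta_n=\theta_0+O(n^{-1/2})$. Let $\gamma_n$ be uniformly bounded functions such that $\gamma_n(A,V_{\theta_n})\to\gamma_\infty(A,V)$ in probability. Write $\gamma_{ni}=\gamma_n(A_i,V_{\theta_n,i})$ and $e_i=w_i(\theta_n)-\omega(A_i,V_{\theta_n,i})$. Then*

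$$
n^{-1}\sum_ie_i\gamma_{ni}=o_*(1),\qquad n^{-1}\sum_ie_i^2\gamma_{ni}-E[\{(\kappa-\omega^2)\gamma_\infty\}(A,V)]=o_*(1).
$$

*When $\gamma_n$ is a fixed Lipschitz function, the first conclusion needs only (W2).*

*Proof.* Summation by parts gives, for any function $f$ of the score,

$$
\Big|\sum_i\{1(A_i=a)w_i(\theta)-\lambda(A_i)\}f(V_{\theta,i})\Big|\le\|f\|_{BV}\,\Delta_n(\theta).\tag{7}
$$

First let $\gamma_n=\gamma$ be fixed and Lipschitz. The bounded variable

$$
\{\lambda(A)-1(A=a)\omega(a,V_{\theta_n})\}\,\gamma(a,V_{\theta_n})
$$

has mean tending to zero. Hoeffding's inequality, (7) and (W2) give the first conclusion. The second follows from $e_i^2=w_i^2-\omega_i^2-2\omega_ie_i$, using (W4), Hoeffding's inequality and the first conclusion applied to $\omega\gamma$.

In general, fix $\epsilon>0$ and choose a bounded Lipschitz $\gamma$ with $E(\gamma_\infty-\gamma)^2(A,V)<\epsilon$. By Hoeffding's inequality,

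$$
n^{-1}\sum_i(\gamma_n-\gamma)^2(A_i,V_{\theta_n,i})\le2\epsilon
$$

outside an event of exponentially small probability. By (W3) and the Cauchy–Schwarz inequality, replacing $\gamma_n$ and $\gamma_\infty$ by $\gamma$ changes each expression in the lemma by $O(\sqrt\epsilon)$, outside an event of probability $o(n^{-d/2})$. Now let $\epsilon\to0$. ∎

## B Proof of Proposition 1

### B.1 Construction of $\theta^*$ and Claim 2

Let $\dot S(\theta)=E\{\partial_\theta H(A,V_\theta,Z)\}$. Since $E\{X\xi(A,V)\}=0$, we have $\dot S(\theta_0)=-\Pi_{\theta_0}J$, which is invertible. Take $\mathcal B$ so small that $\|\dot S(\theta_0)^{-1}\dot S(\theta)-I\|\le1/4$ on it.

Let $\mathcal E_n$ be the event that

$$
|S_N(\theta_0)|\le n^{2/3}\quad\text{and}\quad\sup_{\theta\in\mathcal B}\|n^{-1}\partial_\theta S_N(\theta)-\dot S(\theta)\|\le n^{-1/3}.
$$

The summands are bounded and Lipschitz in $\theta$. Hoeffding's inequality and a union bound over a grid give $P(\mathcal E_n^c)=o(n^{-d/2})$.

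On $\mathcal E_n$, for large $n$, the map $\theta\mapsto\theta-\dot S(\theta_0)^{-1}S_N(\theta)/n$ is $\tfrac12$-Lipschitz on $\mathcal B$. Hence $S_N$ is a $C^1$ diffeomorphism of $\mathcal B$ onto a set that contains $\{|y|\le cn\}$. The function $\vartheta(y)=S_N^{-1}(-y)$ satisfies

$$
|\vartheta(y)-\theta_0|\lesssim\{|S_N(\theta_0)|+|y|\}/n,\qquad\|\partial_y\vartheta\|\lesssim1/n.\tag{8}
$$

Set $\vartheta(y)=\theta_0$ if $\mathcal E_n$ fails or $-y\notin S_N(\mathcal B)$.

Let $\Xi_k$ be as in Lemma 3 and let $\eta$ have density $g$, independent of each other and of the data. Define

$$
\theta^*=\vartheta(\Xi_k+\eta),\qquad\epsilon_k=d_{TV}(\Xi_k+\eta,\Xi_k).
$$

Lemma 3 and dominated convergence give $\epsilon_k\to0$.

By (8), $\theta^*-\theta_0=O_P(n^{-1/2})$. We also have $S_N(\theta^*)=O_P(1)$, and hence $\sum_{i\le N}X_i\xi(A_i,V_{\theta^*,i})=O_P(1)$. A Taylor expansion of this sum about $\theta_0$ proves Claim 2.

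### B.2 Claim 1

Condition on a value of $O^N$ in $\mathcal E_n$ and on $(A_j,Z_j)_{N<j\le n}$. The vector $\mathbf U=(U_j)_{N<j\le n}$ then has a density $p$ on $\mathbb R^k$, which does not depend on $O^N$. For $v=(v_j)_{N<j\le n}$ in the cube $[-R,R]^k$, define

$$
\Xi(v)=\sum_{j>N}H(A_j,v_j,Z_j),\qquad\Psi(v)_j=U_{\vartheta\{\Xi(v)\}}(v_j,Z_j),\qquad\Psi_0(v)_j=U_{\theta_0}(v_j,Z_j).
$$

The function $\Xi$ and its derivative are bounded, since $k$ is fixed. By (8), $\Psi$ converges to the invertible affine map $\Psi_0$ in $C^1$, uniformly over the conditioning variables. So $\Psi$ is injective on the cube for large $n$.

With probability tending to one, $\hat\theta\in\mathcal B$ and $S_n(\hat\theta)=0$. On this event the vector $\hat{\mathbf V}=(\hat\theta^TX_j)_{j>N}$ satisfies $S_N(\hat\theta)=-\Xi(\hat{\mathbf V})$. Therefore

$$
\hat\theta=\vartheta\{\Xi(\hat{\mathbf V})\},\qquad\mathbf U=\Psi(\hat{\mathbf V}).\tag{9}
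$$

On the event that $\mathbf U$ lies in the range of $\Psi$, the vector $\Psi^{-1}(\mathbf U)$ has density $(p\circ\Psi)\,|\det\partial\Psi|$ on the cube. This converges in $L_1$ to $(p\circ\Psi_0)\,|\det\partial\Psi_0|$, which is the conditional density of the true scores $(V_j)_{j>N}$. Indeed, the convergence is clear for continuous $p$ of compact support. It extends to all $p\in L_1$ by approximation, because an injective change of variables does not increase $L_1$ norms.

The convergence is uniform over $O^N\in\mathcal E_n$. Integrating over the conditioning variables and using (9), we obtain

$$
d_{TV}\{(O^N,\hat\theta),\,(O^N,\vartheta(\Xi_k))\}\to0.
$$

Replacing $\Xi_k$ by $\Xi_k+\eta$ costs at most $\epsilon_k$, which proves Claim 1.

### B.3 Claim 3

By dominated convergence, it suffices to prove the claim conditionally on $\Xi_k=y$, for each $y$.

Given $O^N\in\mathcal E_n$, and apart from the default value $\theta_0$, the vector $\vartheta(y+\eta)$ has density

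$$
g\{S_N(\theta)+y\}\,|\det\partial_\theta S_N(\theta)|,\qquad\theta\in\mathcal B.
$$

The default value is used with probability tending to zero.

Fix $h_0>0$. On $\mathcal E_n$, we have $n^{-d}|\det\partial_\theta S_N(\theta)|\to|\det\dot S(\theta_0)|$ uniformly over $|\theta-\theta_0|\le h_0/\sqrt n$. Substitute $\theta=\theta_n=\theta_0+h/\sqrt n$. By (6), the boundedness of $g$ and $P(\mathcal E_n^c)=o(n^{-d/2})$, we get

$$
\begin{aligned}
&E\big[\Phi_n(\theta^*)\,1(\sqrt n|\theta^*-\theta_0|\le h_0)\mid\Xi_k=y\big]\\
&\qquad=|\det\dot S(\theta_0)|\int_{|h|\le h_0}n^{d/2}E\big[\Phi_n(\theta_n)\,g\{S_N(\theta_n)+y\}\big]\,dh+o(1).
\end{aligned}
$$

The integrand is bounded by (6), and tends to zero pointwise by (4). So the integral tends to zero. Since $\sqrt n(\theta^*-\theta_0)$ is tight by (8), letting $h_0\to\infty$ finishes the proof. ∎

## C Proof of Proposition 2

Fix $k$. We apply (3) to the first $N=n-k$ units, with weights computed from those units only. Put $L=n^{-1/2}\sum_{i\le N}\varphi(O_i)$. Throughout, $\theta_n=\theta_0+h/\sqrt n$ with $h$ fixed.

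### C.1 The imbalance term

By (7), Assumption (Outcome) and (W2), we have $n^{-1/2}T_N^{(3)}(\theta_n)=o_*(1)$. Apply Claim 3 of Proposition 1 to indicator functions, using this fact and (W3). We get

$$
n^{-1/2}T_N^{(3)}(\theta^*)=o_P(1),\qquad P\{\|w^N(\theta^*)\|_\infty>Cn^{1/4}\}\to0.\tag{10}
$$

### C.2 The doubly-robust term

Since $E\{\lambda(A)\mid X\}=F_a(V)\omega(a,V)$ for both values of $a$, the bias has the usual product form:

$$
E\psi_\theta=\sum_a(2a-1)\,E\big[F_a(V)\{\omega(a,V_\theta)-\omega(a,V)\}\{\mu_a(X)-m_{a,\theta}(V_\theta)\}\big].
$$

Expanding $\omega$ and using Lemma 1 gives

$$
E\psi_\theta=B^T(\theta-\theta_0)+o(|\theta-\theta_0|).\tag{11}
$$

Let $\zeta_\theta=\psi_\theta-\psi-E\psi_\theta$. This has mean zero, and $E\zeta_{\theta_n}^2\to0$ by Lemma 1.

Split the $N$ units into two halves, and let $I$ be either half. Integrating out the other half with (6) gives

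$$
n^{d/2}E\Big[\Big|n^{-1/2}\sum_{i\in I}\zeta_{\theta_n}(O_i)\Big|\,g\{S_N(\theta_n)+y\}\Big]\lesssim(E\zeta_{\theta_n}^2)^{1/2}\to0.
$$

Thus (4) holds for $\Phi_n(\theta)=1\wedge|n^{-1/2}\sum_{i\le N}\zeta_\theta(O_i)|$. Combining this with (11) and Claim 2 of Proposition 1, we obtain

$$
n^{-1/2}T_N^{(1)}(\theta^*)=L+o_P(1).\tag{12}
$$

### C.3 The matching noise

Let $D(\theta)=n^{-1/2}T_N^{(2)}(\theta)$, and fix $u_1,u_2\in\mathbb R$. We verify (4) for

$$
\Phi_n(\theta)=\{e^{\mathrm iu_1D(\theta)}-e^{-u_1^2\nu/2}\}\,e^{\mathrm iu_2L}.
$$

Write $D=D(\theta_n)$, and let $\mathcal F$ be generated by $(A_i,V_{\theta_n,i})_{i\le N}$. Given $\mathcal F$, the observations are independent, the weights are constants, and $D$ has mean zero.

Split $S_N(\theta_n)$ into its first two coordinates $S_{[1]}$ and its remaining $q$ coordinates

$$
S_{[2]}=\sum_{i\le N}Z_i\,\xi(A_i,V_{\theta_n,i}).
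$$

Split $y$ and $g=g_{[1]}\otimes g_{[2]}$ in the same way. The point of this split is that $S_{[1]}$ is $\mathcal F$-measurable.

By Lemma 1, the conditional covariances of $(Y,\varphi,Z)$ given $(A,V_{\theta_n})$ satisfy the hypothesis of Lemma 4. So do their products with powers of $\xi$ and with $2A-1$. Lemma 4, (W3) and Hoeffding's inequality then give events $\mathcal G_n\in\mathcal F$, with $P(\mathcal G_n^c)=o(n^{-d/2})$, on which the following hold uniformly:

$$
\begin{gathered}
n^{-1}\sum_iw_i^4\le C,\qquad\operatorname{var}(D\mid\mathcal F)\to\nu,\\
\operatorname{cov}(D,L\mid\mathcal F)\to0,\qquad\operatorname{cov}(D,n^{-1/2}S_{[2]}\mid\mathcal F)\to0,\\
\operatorname{cov}(n^{-1/2}S_{[2]}\mid\mathcal F)\to E\{\xi(A,V)^2\operatorname{cov}(Z\mid V)\}.
\end{gathered}\tag{13}
$$

The last limit uses the independence of $A$ and $Z$ given $V$. It is positive definite by Assumption (Design).

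For $s\in\mathbb R^q$, define

$$
\chi(u,s)=E\big[\exp\{\mathrm i(uD+u_2L+n^{-1/2}s^TS_{[2]})\}\mid\mathcal F\big].
$$

The exponent is a sum of conditionally independent terms. On $\mathcal G_n$, for fixed $s$, their conditional fourth moments sum to $O(n^{-1})$. By Lyapunov's argument, $\chi(u,s)$ differs by $o(1)$ from the Gaussian characteristic function with the same conditional mean and variance. That mean does not depend on $u$. Using (13), we conclude that, uniformly on $\mathcal G_n$,

$$
\chi(u_1,s)-e^{-u_1^2\nu/2}\chi(0,s)\to0.
$$

Next apply (5) conditionally on $\mathcal F$, taking for $\beta_i$ the summands of $n^{-1/2}s^TS_{[2]}$. On $\mathcal G_n$, this gives

$$
|\chi(u_1,s)|+|\chi(0,s)|\le Ce^{-c|s|^2}\qquad\text{for }|s|_\infty\le t_0\sqrt n.
$$

Fourier inversion of $g_{[2]}$ and dominated convergence now give, uniformly on $\mathcal G_n$,

$$
n^{q/2}\big|E\{\Phi_n(\theta_n)\,g_{[2]}(S_{[2]}+y_{[2]})\mid\mathcal F\}\big|\le\int_{|s|_\infty\le t_0\sqrt n}\big|\chi(u_1,s)-e^{-u_1^2\nu/2}\chi(0,s)\big|\,ds\to0.
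$$

If $q=0$, the same bound holds without the integral.

Multiply by $n\,g_{[1]}(S_{[1]}+y_{[1]})$, which is $\mathcal F$-measurable and has bounded expectation by Lemma 2. The event $\mathcal G_n^c$ contributes $o(1)$ to (4), because $g$ is bounded. Since $d=q+2$, this proves (4).

Proposition 1 and the central limit theorem for $L$ now yield

$$
(L,D(\theta^*))\rightsquigarrow N(0,E\varphi^2)\otimes N(0,\nu).\tag{14}
$$

### C.4 Returning to $\hat\theta$ and the full sample

By (10), (12) and (14), the pair $(L,\,n^{-1/2}T_N(\theta^*)-L)$ has the limit in (14).

By Claim 1 of Proposition 1, replacing $\theta^*$ by $\hat\theta$ changes the characteristic function of this pair by at most $2\epsilon_k+o(1)$. Also, $\|w^N(\hat\theta)\|_\infty\le Cn^{1/4}$ with probability at least $1-\epsilon_k-o(1)$.

On that event, $k$ applications of (W1) give $\|w^n(\hat\theta)-w^N(\hat\theta)\|_1=O_P(n^{1/4})$. Since $EY^4<\infty$, we have $\max_i|Y_i|=o_P(n^{1/4})$. So $T_n(\hat\theta)-T_N(\hat\theta)=o_P(\sqrt n)$ on the same event.

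Let $\bar L=n^{-1/2}\sum_{i\le n}\varphi(O_i)=L+o_P(1)$. We have shown that the characteristic function of

$$
(\bar L,\ n^{-1/2}T_n(\hat\theta)-\bar L)
$$

is asymptotically within $4\epsilon_k$ of that of the limit in (14). This pair does not depend on $k$, so we may let $k\to\infty$. Finally, $P_n\lambda(A)\to\Lambda$, and Slutsky's lemma completes the proof. ∎

## D Proof of Proposition 3

At a deterministic $\theta_n$, the scores are almost surely distinct. Given the scores, the treatments are independent, with probabilities that obey the same bounds as $F(V)$. Below, an event is called *negligible* if its probability is $O(n^{-l})$ for every $l$.

### D.1 Matching with replacement

**(W1).** Append a unit to arm $a$. It uses at most $M$ units of the other arm as matches.

If arm $a$ already has at least $M$ units, any unit that now uses the new one drops one former match. A set of $M$ nearest neighbors consists of consecutive arm-$a$ units. The dropped match is therefore among the $M$ closest arm-$a$ units on one side of the new unit. Hence at most $2M\max_iK_i$ units switch, and the weights change by at most $C(1+\|w^n\|_\infty)$ in $\ell_1$. Both arms have at least $M$ units with probability tending to one, which proves (W1).

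The same reasoning shows that, for any list, inserting or deleting a unit changes at most $3M+1$ weights.

**(W2) and (W3).** Sort the units by score. The arm-$a$ units cut the other arm into runs, possibly empty, of lengths $\ell_0,\ell_1,\dots$.

By overlap, we can couple the treatments so that the arm-$a$ positions include the successes of an iid Bernoulli$(c)$ sequence. The runs are then pieces of at most $n+1$ runs with iid geometric lengths. So, outside a negligible event, $\max_j\ell_j\le\log^2n$ and $\sum_j\ell_j^4\le Cn$. The second bound follows from Markov's inequality applied to high moments of the centered sum.

An arm-$a$ unit is used only by members of the $2M$ runs nearest to it. Hence $\sum_iK_i^4\lesssim n$, which is (W3).

A unit contributes to the imbalance at $t$ only if one of its matches lies on the other side of $t$. Such a unit belongs to one of the $2M$ runs nearest to $t$, and it contributes at most one. Thus $\Delta_n\le2M\log^2n$, which gives (W2).

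**(W4).** Fix a truncation level $\bar w$. The statistic

$$
n^{-1}\sum_i(w_i\wedge\bar w)^2\gamma(A_i,V_{\theta_n,i})
$$

changes by $O(\bar w^2/n)$ when one observation is replaced. By McDiarmid's inequality, it differs from its mean by $o_*(1)$. By (W3), truncation changes the statistic by at most $C\bar w^{-2}$, outside a negligible event. It remains to find the limit law of $(A_1,V_{\theta_n,1},K_1)$, and then let $\bar w\to\infty$.

Let $f_{a,n}$ be the sub-density of $G(V_{\theta_n})$ on $\{A=a\}$. By Lemma 1, $f_{a,n}\to f_a$ in $L_1$, and $f_{1-a}/f_a=\rho_a(v)$ at the point $G(v)$. Continuity of translations in $L_1$ gives, for each $s_0$,

$$
\int\int_{|s|\le s_0}|f_{a,n}(x+s/n)-f_a(x)|\,ds\,dx\to0.
$$

Center the other units at the position $x$ of unit 1, and magnify distances by $n$. On every bounded window, the two arms then converge in total variation to independent Poisson processes with constant intensities $f_0(x)$ and $f_1(x)$. This convergence holds in probability with respect to $x$. In the limit, $K_1$ is determined by a bounded window with probability tending to one as the window grows.

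Suppose that $A_1=a$ and $\lambda(1-a)=1$; otherwise $K_1=0$. Let $x_{-M}<0<x_M$ be the $M$th arm-$a$ points on the two sides of the origin. Unit 1 is used exactly by the other-arm points in $(x_{-M}/2,\,x_M/2)$.

Thus the limit of $K_1$ is Poisson with random mean $\rho_a\Gamma/2$, where $\Gamma\sim\operatorname{Gamma}(2M,1)$. It has mean $M\rho_a$ and variance $M\rho_a+M\rho_a^2/2$. The limiting weight therefore has mean $\lambda(a)+\lambda(1-a)\rho_a=\omega$, and its variance is the stated $\kappa-\omega^2$.

### D.2 Matching without replacement

Replace each treated unit by $M$ copies, each of which needs one control. There are enough controls outside a negligible event that depends only on the treatments.

**(W1) for (R2).** Run the algorithm with and without the appended unit.

If it is a control, the two sets of available controls are initially nested and differ by one element. If it is treated, they agree until its turn, and are then nested and differ by $M$ elements.

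Each later step preserves the nesting and the size of the difference. Indeed, either the same control is taken from both sets, or the control taken from the larger set lies outside the smaller one. So at most $M$ of the original controls change status.

**(W1) for (R3).** The symmetric difference of the two optimal matchings is a union of alternating paths and cycles.

A component that contains no new vertex could be switched in either matching without losing feasibility. The two changes in cost would be opposite, and nonzero because of the tie-breaking rule. This contradicts the optimality of one of the matchings.

Every component therefore contains a new vertex, which must be an endpoint of a path. There are at most $M$ such paths, and only their endpoints change status.

**(W2)–(W4).** Under either rule, no unused control lies between the two members of a pair, since it would have been a closer match. The unused controls therefore cut the sorted sample into blocks made of complete matched sets. In each nonempty block, the fraction of treated units is exactly $1/(M+1)$.

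Given the scores, each unit is treated with probability at most $1/(M+1)-\delta$. Apply Hoeffding's inequality and a union bound over the at most $n^2$ intervals of consecutive units. Outside a negligible event, every block has at most $\log^2n$ units.

Only the block containing $t$ contributes to the imbalance at $t$. So $\Delta_n\le\log^2n$, which gives (W2). Condition (W3) holds because $0\le w_i\le1$.

Finally, $w_i=1$ for treated units and $w_i^2=w_i/M$ for controls. The first conclusion of Lemma 4 gives (W4), with $\kappa(1,v)=1$ and $\kappa(0,v)=\rho_0(v)/M$. Since $\omega(1,v)=1$ and $\omega(0,v)=\rho_0(v)$, Claim 2 follows.

### D.3 Maximum likelihood

For maximum likelihood, $F(1-F)b=F'$ and $E\{\xi(A,V)^2XX^T\}=J$. Completing the square gives

$$
E\varphi^2=E\psi^2-c_1^TJ^{-1}c_1+(B+c_1)^TJ^{-1}(B+c_1).
$$

Moreover,

$$
c_1=E\big[F'(V)X\{E(\psi\mid X,A=1)-E(\psi\mid X,A=0)\}\big].
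$$

We suppress arguments in the rest of the calculation.

For the ATE, the difference in braces is $(\mu_1-m_1)/F+(\mu_0-m_0)/(1-F)$. The definition of $B$ then gives $B=-c_1$.

For the ATT, the difference is $\mu_1-\mu_0-\tau+(\mu_0-m_0)/(1-F)$, while $B=-E\{F'X(\mu_0-m_0)/(1-F)\}$.

In both cases $B+c_1=c_2$. ∎

## E Proof of Proposition 4

It suffices to show that, for $a=0,1$,

$$
P_n\{\hat m_a(\hat V)-m_a(V)\}^2=o_P(1).\tag{15}
$$

The result then follows from the law of large numbers, the Cauchy–Schwarz inequality, the consistency of $\hat\theta$ and $\hat\tau$, and the continuity of $\kappa$, $\omega$, $\partial_v\omega$ and $\xi$.

The sets $\{A=a,\ V_\theta\in I\}$, with $I$ an interval, form a Vapnik–Chervonenkis class. So the sample averages of their indicators, and of $Y$ times their indicators, are uniformly within $O_P(n^{-1/2})$ of their expectations.

Let $\bar m_a$ be the population mean of $Y$ given $A=a$ and the bin of $V_\theta$, evaluated at $\theta=\hat\theta$. Set it to zero on bins of probability zero. It is bounded.

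On bins with at least $n^{3/4}$ arm-$a$ units, we have $\hat m_a-\bar m_a=O_P(n^{-1/4})$ uniformly. By overlap, the other bins hold a fraction $O_P(L_nn^{-1/4})=o_P(1)$ of the sample. Hence $P_n(\hat m_a-\bar m_a)^2(\hat V)=o_P(1)$.

Fix $\epsilon>0$, and choose a Lipschitz $\gamma$ with $E(m_a-\gamma)^2(V)<\epsilon$. Averaging within bins is a contraction in $L_2$ under the law given $A=a$, and it moves $\gamma$ by $O(1/L_n)$. By Lemma 1 and overlap, the population mean of $(\bar m_a-\gamma)^2(V_\theta)$, evaluated at $\theta=\hat\theta$, is at most $C\epsilon+o_P(1)$.

The function $(\bar m_a-\gamma)^2$ has total variation $O(L_n)$. Its sample mean therefore differs from its population mean by $O_P(L_nn^{-1/2})=o_P(1)$.

Finally, $P_n\{\gamma(\hat V)-m_a(V)\}^2\le2\epsilon+o_P(1)$. Letting $\epsilon\to0$ proves (15). ∎
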